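# Stabbing unit squares is W[1]-hard: a proof by tiling a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that stabbing axis-parallel unit squares with $K$ axis-parallel lines is W[1]-hard. The reduction from Clique is defined by two formulas. It is correct because arcs of length $n$ that tile a cycle of length $4n$ all start in the same residue class modulo $n$. Two short further steps give the known extensions to lines of arbitrary direction and to disjoint translates of a connected object.

## 1. Introduction

A set of lines *stabs* a family of objects if every object meets one of the lines. Throughout, the parameter is the number $K$ of lines allowed. The main theorem of Giannopoulos, Knauer, Rote and Werner [5, Theorem 1] is the following.

**Theorem 1.** *It is W[1]-hard to decide whether a given set of axis-parallel unit squares can be stabbed by $K$ axis-parallel lines.*

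By modifying their construction, they obtain these extensions [5, Theorems 2–4].

**Theorem 2.** *It is W[1]-hard to decide whether $K$ lines suffice to stab:*

- *(a) pairwise disjoint translates of a tilted rectangle given in the input, both for axis-parallel lines and for arbitrary lines;*
- *(b) pairwise disjoint axis-parallel unit squares, for arbitrary lines;*
- *(c) pairwise disjoint translates of any fixed bounded connected set $O\subset\mathbb R^2$ with at least two points, both for arbitrary lines and for lines in two directions given in the input.*

The other two results of [5], an algorithm for special cases and a lower bound for balls in high dimension, are independent of these and are not treated here.

### Previous proofs

The proof of Theorem 1 in [5] reduces $k$-Clique to stabbing with $6k$ lines. It uses four types of gadget:

- forcing gadgets confine the lines to prescribed strips;
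- consistency gadgets couple pairs of parallel lines;
- diagonal gadgets couple horizontal pairs with vertical pairs;
- adjacency gadgets test edges.

An exchange argument then normalizes a solution, and a last step makes the squares congruent.

Independently, Dom, Fellows and Rosamond proved W[1]-hardness of rectangle stabbing by a reduction from Multicolored Clique, and also obtained the case of congruent squares; see [2]. Recently, Chu et al. [1] gave a gap-preserving version of the reduction in [5]. It excludes a fixed-parameter $(5/4-\eta)$-approximation for general axis-parallel rectangles, unless FPT = W[1].

### What is new

We replace the forcing, consistency and diagonal gadgets together by one point set, the graph of a cyclic shift. A single counting argument does the work of all three. The squares are congruent from the start, and solutions need no normalization. To extract a clique, we do not even need to know which lines are horizontal and which are vertical. The reduction uses $4k$ lines.

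Section 2 is the whole proof of Theorem 1, and Section 3 deduces Theorem 2. The only outside result they use is that deciding whether a graph has a $k$-clique is W[1]-hard with parameter $k$ [3]. As a by-product, Section 4 computes the exact optimum of our instances. This shows that the $5/4$ lower bound of [1] already holds for unit squares.

Several ideas are borrowed. Using one square per non-edge, adding distant objects to control slopes, and perturbing and squeezing objects to make them disjoint all come from [5]. Encoding a choice in a tight cyclic arrangement is a familiar device in geometric hardness proofs; see, for example, [4, 7].

## 2. Proof of Theorem 1

A *strip* is a set $I\times\mathbb R$ or $\mathbb R\times I$, where $I$ is a closed interval. We call $I$ its *base* and the length of $I$ its *width*. An axis-parallel line meets the closed axis-parallel square of side $w$ centered at $p$ exactly when $p$ lies in the strip of width $w$ around that line. So, up to scaling, our problem is to cover given points by $K$ strips of a given width.

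### Construction

Let $G=(V,E)$ be a simple graph with $V=\{0,\dots,n-1\}$, where $n\ge3$, and let $1\le k\le n$. For $i=1,\dots,k$, define the *block*

$$B_i=\bigl\{(5ni,\,5ni)+\bigl(t,\ (t+2n)\bmod 4n\bigr)\ :\ t=0,\dots,4n-1\bigr\}.$$

On each axis, $B_i$ uses every integer of the range $R_i=[5ni,\ 5ni+4n-1]$ exactly once. Consecutive ranges are at distance $n+1$.

For $u\in V$, put $c_i(u)=5ni+n+u-\tfrac12\in R_i$. The *test points* are

$$\bigl(c_i(u),\,c_j(v)\bigr)\qquad\text{for } 1\le i<j\le k\text{ and }u,v\in V\text{ with }uv\notin E,$$

including the case $u=v$. Let $P$ consist of all block points and test points.

**Lemma 3.** *Let $n-1\le w<n-\frac12$. Then $P$ can be covered by $4k$ strips of width $w$ if and only if $G$ has a $k$-clique.*

**Proof.** *From a clique to a cover.* It suffices to treat $w=n-1$. Let $v_1,\dots,v_k$ be a clique. For each $i$, put $a=5ni+v_i$ and take the two vertical and two horizontal strips with bases

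$$[a,\ a+n-1]\qquad\text{and}\qquad[a+n,\ a+2n-1].\tag{1}$$

These bases contain $2n$ consecutive integers of $R_i$. The coordinates of a point of $B_i$ are the two integers of $R_i$ in some residue class modulo $2n$, so one of them lies in a base. Thus $B_i$ is covered.

Each $c_i(u)$ is a half-integer in $[a,\,a+2n-1]$. The only such number that (1) misses is $a+n-\frac12=c_i(v_i)$. Every test point $(c_i(u),c_j(v))$ has $u\ne v_i$ or $v\ne v_j$, because $v_iv_j\in E$. So the test points are covered too.

*From a cover to a clique.* A base contains at most $n$ integers, so a strip contains at most $n$ of the $4nk$ block points. Hence each of the $4k$ strips contains exactly $n$ block points, and no block point is covered twice. In particular, the integers in each base are $n$ consecutive integers $a,\dots,a+n-1$ of a single range $R_i$. We say that the strip *belongs to* $i$ and *starts at* $a$. Since $w<n-\frac12$, its base lies in the open interval

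$$\bigl(a-\tfrac12,\ a+n-\tfrac12\bigr).\tag{2}$$

Fix $i$, and identify $B_i$ with the cycle $\mathbb Z/4n\mathbb Z$ through the label $t$. A strip that belongs to $i$ and starts at $a$ covers an arc of $n$ consecutive labels. The first label is $a-5ni$ if the strip is vertical and $a-5ni+2n$ if it is horizontal. Either way, it is congruent to $a$ modulo $n$. These arcs tile the cycle, so each begins $n$ steps after the previous one. Therefore **all strips belonging to $i$ start in the same residue class modulo $n$.** Let $v_i\in V$ represent this class.

By (2), the bases of these strips contain no number congruent to $v_i-\frac12$ modulo $n$, and the bases of all other strips miss $R_i$. So no base contains $c_i(v_i)$. For $i<j$, the point $(c_i(v_i),c_j(v_j))$ is thus uncovered and cannot be a test point. Hence $v_iv_j\in E$, and $v_1,\dots,v_k$ is a $k$-clique. ∎

The set $P$ has $O(k^2n^2)$ points and is computable in polynomial time. Taking $w=n-1$ and $K=4k$, and scaling by $1/w$, proves Theorem 1. ∎

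**Example.** Let $n=3$ and $v_i=1$, and use coordinates relative to $5ni$. The bases are $[1,3]$ and $[4,6]$. The vertical strips $X_1,X_2$ and the horizontal strips $Y_1,Y_2$ tile the block as follows.

| $x$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $y$ | 6 | 7 | 8 | 9 | 10 | 11 | 0 | 1 | 2 | 3 | 4 | 5 |
| strip | $Y_2$ | $X_1$ | $X_1$ | $X_1$ | $X_2$ | $X_2$ | $X_2$ | $Y_1$ | $Y_1$ | $Y_1$ | $Y_2$ | $Y_2$ |

Of the three test coordinates $2.5,\ 3.5,\ 4.5$, the bases miss only $3.5$, which encodes vertex $1$.

**Remark.** Theorem 1 also holds for open squares. An open square of side $n-\frac34$ lies between the concentric closed squares of sides $n-1$ and $n-\frac34$, and Lemma 3 applies to both.

## 3. Proof of Theorem 2

Write $Q_w(p)$ for the closed axis-parallel square of side $w$ centered at $p$.

### 3.1 Arbitrary directions

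Put $H=5n(k+1)$ and $M=11H^2$. For $w<n$, all squares $Q_w(p)$ with $p\in P$ lie in $[0,H]^2$. Let

$$\Gamma=\{5ni+n-1,\ \ 5ni+2n-1\ :\ 1\le i\le k\}.$$

These $2k$ numbers are pairwise at distance at least $n$. Let $P^*$ consist of $P$ and the *guard points*

$$(rM,\,g)\quad\text{and}\quad(g,\,rM)\qquad\text{for } g\in\Gamma,\ \ r=1,\dots,4k+1.$$

**Lemma 4.**

1. *If $G$ has a $k$-clique, then $4k$ axis-parallel lines stab the squares $Q_{n-1}(p)$, $p\in P^*$.*
2. *If $4k$ arbitrary lines stab the squares $Q_{n-3/4}(p)$, $p\in P^*$, then $G$ has a $k$-clique.*

**Proof.** Whatever $v_i$ is, the bases (1) contain $5ni+n-1$ and $5ni+2n-1$. So the cover constructed in Lemma 3 also covers the guard points. This proves the first statement.

For the second, call a line *flat* if it has the form $y=\mu x+b$ with $|\mu|\le 1/(10H)$. Call it *steep* if it has the form $x=\mu y+b$ with the same bound on $\mu$. No line is both.

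Let the $r$-th *column* consist of the $2k$ squares centered at $(rM,g)$, $g\in\Gamma$. All columns lie in the band $0\le y\le H$, and any two are at horizontal distance more than $M-n>10H^2$. A line that is not flat meets this band in a segment of horizontal extent less than $10H^2$, so it meets at most one column. There are $4k+1$ columns and only $4k$ lines, so some column is stabbed by flat lines alone.

Across that column, a flat line changes height by at most $\frac1{10}$, while the squares are separated by vertical gaps of at least $\frac34$. So each flat line meets at most one of them, and there are at least $2k$ flat lines. By symmetry there are at least $2k$ steep lines. This accounts for all the lines.

Replace $\mu$ by $0$ in each line. This makes the line axis-parallel and moves each of its points in $[0,H]^2$ by at most $\frac1{10}$. The new lines therefore stab the squares $Q_w(p)$, $p\in P$, for $w=n-\frac34+\frac2{10}<n-\frac12$. Lemma 3 gives a $k$-clique. ∎

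### 3.2 Disjoint objects

Let $O$ be bounded and connected, with at least two points. After swapping the axes if necessary, its projection to the $x$-axis is an interval of positive length, which we take as the unit of length. After a translation and a fixed rational scaling of the $y$-axis, we may assume that

$$O\subseteq[-\tfrac12,\tfrac12]^2\quad\text{and the $x$-projection of $O$ contains }(-\tfrac12,\tfrac12).$$

List $P^*$ as $p_1,\dots,p_N$. Put $s=n-\frac78$ and $\varepsilon=1/(100N)$. Define an invertible linear map $T$ and translates $O_1,\dots,O_N$ of $T(O)$ by

$$T(x,y)=(sx+\varepsilon y,\ sx-\varepsilon y),\qquad O_m=T(O)+p_m+(3m\varepsilon,\,0).$$

*The sets $O_m$ are pairwise disjoint.* The two coordinates of each $p_m$ differ by an integer. So for $(X,Y)\in O_m$, the fractional part of $X-Y$ lies in $[(3m-1)\varepsilon,\,(3m+1)\varepsilon]$. These are pairwise disjoint subintervals of $(0,1)$.

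*Each $O_m$ behaves like a square.* The point of $O_m$ that comes from $(x,y)\in O$ differs from $p_m+(sx,sx)$ by at most $(3N+\frac12)\varepsilon<\frac1{16}$ in each coordinate. Since $s+\frac18=n-\frac34$, this gives

$$O_m\subseteq Q_{n-3/4}(p_m).$$

Since $s-\frac18=n-1$, letting $x$ approach $\pm\frac12$ shows that each coordinate projection of $O_m$ extends beyond both ends of the corresponding projection of $Q_{n-1}(p_m)$. As $O_m$ is connected, every axis-parallel line that meets $Q_{n-1}(p_m)$ also meets $O_m$.

By Lemma 4, the following are therefore equivalent:

- $G$ has a $k$-clique;
- $4k$ axis-parallel lines stab $O_1,\dots,O_N$;
- $4k$ arbitrary lines stab $O_1,\dots,O_N$.

If $O=[-\frac12,\frac12]^2$, then $T(O)$ is a rectangle, because $T(1,0)$ and $T(0,1)$ are orthogonal. This proves (a).

Now apply $T^{-1}$ to the whole instance. This preserves lines, incidences and disjointness. The sets $O_m$ become translates of $O$, and the axis directions become $T^{-1}(1,0)$ and $T^{-1}(0,1)$. The set $O$ is not contained in a line of either direction, since both coordinate projections of $T(O)$ have positive length. This proves (c), and (b) is the case where $O$ is the unit square.

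All translation vectors and direction vectors are rational, with numerators and denominators bounded by a polynomial in $n$. So these reductions run in polynomial time, and $K=4k$ in each of them. ∎

## 4. A by-product: the exact optimum

This section is not needed for Theorems 1 and 2. Let $\omega(G)$ be the clique number of $G$.

**Proposition 5.** *The minimum number of strips of width $n-1$ that cover $P$ is $5k-q$, where $q=\min\{k,\omega(G)\}$.*

**Proof.** Consider any cover. Each base meets at most one range $R_i$, and for each $i$ at least four strips have bases meeting $R_i$. Call $i$ *tight* if there are exactly four. These four strips then partition $B_i$, and the argument of Lemma 3 gives a vertex $v_i$ such that no base contains $c_i(v_i)$. As before, $v_iv_j\in E$ for all tight $i<j$. So at most $q$ indices are tight, and the cover has at least $5k-q$ strips.

Conversely, take a clique $v_1,\dots,v_q$, and use the four strips (1) for each $i\le q$. For each $i>q$, in coordinates relative to $5ni$, cover $0\le x\le 3n-3$ by three vertical strips and $1\le y\le 2n-1$ by two horizontal strips. A point of $B_i$ with $x\ge 3n-2$ has $1\le n-2\le y\le 2n-1$, so these five strips cover $B_i$.

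Both $[0,3n-3]$ and $[1,2n-1]$ contain all the numbers $c_i(u)-5ni$. So every test point that involves an index above $q$ is covered. The remaining points are covered as in Lemma 3. In total we have used $4q+5(k-q)=5k-q$ strips. ∎

Lin [6] proved that, unless FPT = W[1], for every constant $0<\gamma<1$ no fixed-parameter algorithm with parameter $k$ distinguishes $\omega(G)\ge k$ from $\omega(G)<\gamma k$. Taking $\gamma=4\eta$ and $K=4k$ and applying Proposition 5 gives the bound of [1] for unit squares.

**Corollary 6.** *Let $0<\eta<\frac14$ and let $f$ be computable. Unless FPT = W[1], no algorithm running in time $f(K)$ times a polynomial in the input size distinguishes sets of axis-parallel unit squares that can be stabbed by $K$ axis-parallel lines from those that need more than $(\frac54-\eta)K$.*
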